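\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of the Lax Representation\\
for the Systems of Kowalevskaya Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}\noindent
We derive Perelomov's Lax representation for the multidimensional
Kowalevskaya top from the Poisson bracket of two diagonal elements of the
Lax matrix, and make precise the sense in which it is equivalent to the
equations of motion.
\end{abstract}

\noindent
Perelomov \cite{Pe} extended the Kowalevskaya top \cite{Ko} to arbitrary
dimension and gave a Lax pair for it, referring for the proof to a direct
calculation that is not reproduced there.\footnote{For the classical top
this Lax equation is a matrix form of Kowalevskaya's own derivation of her
integral. Bogoyavlensky \cite{Bo} adapted the pair to a second field of
force.} Reyman and Semenov-Tian-Shansky \cite{RS} (see also \cite{BRS})
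later obtained a larger pair, with a spectral parameter, by means of loop
algebras and Hamiltonian reduction, and Tsiganov \cite{Ts} checked the
involutivity of its invariants with an explicit $r$-matrix. Here we deduce
the Lax representation of \cite{Pe} from one scalar identity,
formula (\ref{key}), which we have not met in the literature. It follows
from three elementary brackets. There is no need to write out the equations
of motion or to differentiate an off-diagonal element of the Lax matrix,
and the same identity shows that the integrals are in involution.

\medskip
{\bf 1.} Let $e_1,\dots,e_{n+1}$ be an orthonormal basis of
$V=\mathbb R^{n+1}$, let $V^0$ be the span of $e_1,\dots,e_n$, and let $A$
be the orthogonal projection onto $V^0$. The indices $a,b,r,s$ run from $1$
to $n+1$, and $j,k$ from $1$ to $n$. All sums are shown explicitly.

A point of the space $e(n+1)^*$, dual to the Lie algebra of Euclidean
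motions of $V$, consists of a skew-symmetric matrix $\hat l$ and a vector
$p$. The Poisson brackets are
\begin{equation}\label{br}
\begin{gathered}
\{\hat l_{ab},p_r\}=\delta_{ar}p_b-\delta_{br}p_a,\qquad \{p_a,p_b\}=0,\\
\{\hat l_{ab},\hat l_{rs}\}=\delta_{ar}\hat l_{bs}-\delta_{br}\hat l_{as}
+\delta_{as}\hat l_{rb}-\delta_{bs}\hat l_{ra}.
\end{gathered}
\end{equation}
They have the same form in every orthonormal basis. They say that
$\{\hat l_{ab},\cdot\}$ is the infinitesimal rotation in the plane $(a,b)$:
it acts on each index in turn, replacing $a$ by $b$, and $b$ by $a$ with a
change of sign. A Hamiltonian $H$ defines the equations of motion
\begin{equation}\label{eq}
\frac{d\hat l}{dt}=\{H,\hat l\}\quad\mbox{(Euler)},\qquad
\frac{dp}{dt}=\{H,p\}\quad\mbox{(Poisson)}.
\end{equation}

\medskip
{\bf 2.} Fix a vector $\gamma\in V^0$. Following \cite{Pe}, consider on
$V^0$ the skew-symmetric operator $l=A\hat lA$ and the symmetric operator
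$L=A(-\hat l^2+\gamma\otimes p+p\otimes\gamma)A$, whose elements are
\begin{equation}\label{L}
L_{jk}=\sum_a\hat l_{aj}\hat l_{ak}+\gamma_jp_k+\gamma_kp_j .
\end{equation}
With $n_j=\hat l_{j,n+1}$, the Hamiltonian is given by
\begin{equation}\label{H}
2H=\operatorname{tr}L=2\sum_{j<k}l_{jk}^2+\sum_jn_j^2+2\sum_j\gamma_jp_j .
\end{equation}
The theorem of \cite{Pe} states that equations (\ref{eq}) for this
Hamiltonian are equivalent to
\begin{equation}\label{lax}
\dot L=[L,M],\qquad M=c\,l,
\end{equation}
for a constant $c$. With the signs chosen in (\ref{br}) it will be $c=-1$.

The word ``equivalent'' needs a comment. It is not literally true that
every curve satisfying (\ref{lax}) satisfies (\ref{eq}), because $p_{n+1}$
enters neither $L$ nor $M$. If we add $t$ to the component $p_{n+1}(t)$ of
a solution, then (\ref{lax}) is unaffected, whereas (\ref{eq}) must fail,
by uniqueness of the solution with given values at $t=0$. In fact
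(\ref{lax}) consists of $n(n+1)/2$ scalar equations, exactly as many as the
Euler equations, and it is these that it replaces.

Put $e=e_{n+1}$ and call $\hat l$ {\em regular} if
$e,\hat le,\dots,\hat l^ne$ is a basis of $V$. The determinant of these
vectors is a polynomial in $\hat l$. It is nonzero for a tridiagonal
$\hat l$ with all $\hat l_{j,j+1}\ne0$, so the regular matrices form an
open dense set.

\medskip
{\bf 3.} We now state and prove the result.

\medskip\noindent
{\bf Theorem.} {\em Let $n\ge1$, $\gamma\in V^0$ and $M=-l$.}

(a) {\em The identity $\{H,L\}=[L,M]$ holds on the whole of $e(n+1)^*$.
Hence every solution of} (\ref{eq}) {\em satisfies the Lax equation}
(\ref{lax}).

(b) {\em Conversely, suppose that a $C^1$ curve $(\hat l(t),p(t))$
satisfies the Poisson equations and that $\hat l(t)$ is regular for a dense
set of $t$. If the curve satisfies the Lax equation, then it satisfies the
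Euler equations.}

\medskip\noindent
{\em Proof of} (a). Let $j\ne k$, and consider
$L_{jj}=\sum_a\hat l_{aj}^2+2\gamma_jp_j$. By (\ref{br}),
\begin{equation}\label{three}
\begin{aligned}
\{\hat l_{ak},L_{jj}\}&=0\qquad(a\ne j),\\
\{l_{jk},L_{jj}\}&=2(L_{jk}-\gamma_kp_j),\\
\{p_k,L_{jj}\}&=2\,l_{jk}\,p_j .
\end{aligned}
\end{equation}
Indeed, a rotation of the summed index does not change a sum of squares, so
in the first two lines only the action on the index $j$ matters. In the
first line this index is left alone, and in the second it is replaced by
$k$, which gives $2\sum_a\hat l_{aj}\hat l_{ak}+2\gamma_jp_k$. In the third
line the only term of $L_{jj}$ that does not commute with $p_k$ is
$l_{jk}^2$.

By the first line, only the terms $l_{jk}^2+2\gamma_kp_k$ of $L_{kk}$
contribute to its bracket with $L_{jj}$. By the other two,
\begin{equation}\label{key}
\{L_{kk},L_{jj}\}=4\,l_{jk}(L_{jk}-\gamma_kp_j)+4\gamma_k\,l_{jk}\,p_j
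=4\,l_{jk}L_{jk}.
\end{equation}
For $j=k$ the two ends of (\ref{key}) both vanish. Summing over $k$, we get
\[
\{H,L_{jj}\}=2\sum_kl_{jk}L_{kj}=[l,L]_{jj}.
\]
Thus the symmetric operator $\{H,L\}-[l,L]$ has zero diagonal. The
orthonormal basis of $V^0$ was arbitrary, so the quadratic form of this
operator vanishes on every unit vector, and the operator is zero.
\hfill$\square$

\medskip\noindent
{\em Proof of} (b). Put $E=d\hat l/dt-\{H,\hat l\}$, a skew-symmetric
matrix. The Lax equation, part (a) and the Poisson equations give
$0=\dot L-\{H,L\}=-A(E\hat l+\hat lE)A$, that is,
\begin{equation}\label{E}
(E\hat lu,v)=(Eu,\hat lv)\qquad\mbox{for all }u,v\in V^0 .
\end{equation}
By continuity it is enough to deduce $E=0$ when $\hat l$ is
regular.\footnote{What follows is a variant of the classical argument that
a matrix intertwining a cyclic matrix with its transpose is symmetric; cf.\
\cite{TZ}.} Choose $f\ne0$ orthogonal to $e,\hat le,\dots,\hat l^{n-1}e$,
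and put $f_\mu=\hat l^\mu f$ for $0\le\mu\le n$. The product
$(f_\mu,\hat l^\nu e)=\pm(f,\hat l^{\mu+\nu}e)$ is zero for $\mu+\nu<n$ and
nonzero for $\mu+\nu=n$. Hence $f_0,\dots,f_n$ is a basis of $V$, and
$f_0,\dots,f_{n-1}$ lie in $V^0$. By (\ref{E}),
\[
(Ef_{\mu+1},f_\nu)=(Ef_\mu,f_{\nu+1}),\qquad 0\le\mu,\nu<n,
\]
so $(Ef_\mu,f_\nu)$ depends only on $\mu+\nu$. This matrix is therefore
symmetric as well as skew-symmetric, and $E=0$. \hfill$\square$

\medskip
By part (a), the functions $I_{2m}=m^{-1}\operatorname{tr}L^m$,
$m=1,\dots,n$, are conserved. Their involutivity, asserted in \cite{Pe}
without proof, can be read off from (\ref{key}) by the usual passage to an
eigenbasis (cf.\ \cite{BV}). Given a point, choose a constant orthonormal
basis of $V^0$ in which $L$ is diagonal at that point. There
$dI_{2m}=\sum_jL_{jj}^{m-1}\,dL_{jj}$, and all the brackets (\ref{key})
vanish.

The proof of (b) shows that, for fixed $p$, the map $\hat l\mapsto L$ has
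injective differential at regular points. It acts between spaces of equal
dimension, so it is a local diffeomorphism there. Consequently $L$ has
simple spectrum on a dense set, and $I_2,\dots,I_{2n}$ are functionally
independent on $e(n+1)^*$. We do not go into the reduction to $n$ degrees
of freedom that follows the theorem in \cite{Pe}.

We close with three remarks.
\begin{enumerate}
\item The regularity assumption cannot simply be dropped from (b). For
$\gamma\ne0$ the constant curve $\hat l=0$, $p=e$ satisfies the Lax and
Poisson equations, although $\{H,n_j\}=-\gamma_j$ on it.

\item Among Hamiltonian systems the equivalence needs neither regularity
nor the Poisson equations, provided $n\ge2$ and $\gamma\ne0$: {\em a smooth
function $F$ satisfies $\{F,L\}=[L,M]$ if and only if it defines the same
equations of motion as $H$.} One direction is part (a). For the other, put
$G=F-H$. The functions commuting with $G$ form a Poisson algebra $\cal C$.
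It contains the elements of $L$, hence $H$, hence the elements of $[l,L]$.
So the skew-symmetric matrix $\{G,l\}$ commutes with $L$. It vanishes
wherever $L$ has simple spectrum, and therefore everywhere, so
$l_{jk}\in\cal C$. Choose $k$ with $\gamma_k\ne0$. The second line of
(\ref{three}) gives $p_j\in\cal C$ for $j\ne k$, and then
$p_k=\{l_{jk},p_j\}\in\cal C$. Now (\ref{L}) gives $n_j^2\in\cal C$ for all
$j$, whence $n_j\in\cal C$ by continuity, and
$p_{n+1}=\{n_j,p_j\}\in\cal C$. Thus $G$ commutes with all the coordinates.

\item The version for the group $SO(n+2)$, announced in \cite{Pe}, has the
same proof. If $\{p_a,p_b\}=\kappa\,\hat l_{ab}$, the only change in
(\ref{three}) is that the last line becomes
$2\,l_{jk}(p_j-\kappa\gamma_j)$. Hence (\ref{key}) and the theorem hold
with $L-\kappa\,\gamma\otimes\gamma$ in place of $L$.
\end{enumerate}

\end{document}
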